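\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\DPB}{\textsc{Disj-Polymatroid-Bases}\xspace}
\newcommand{\DST}{\textsc{Disj-Spanning-Trees}\xspace}
\newcommand{\DSC}{\textsc{Disj-Set-Cover}\xspace}

\title{A Short Proof for Online Disjoint Polymatroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing bases of a polymatroid is a common generalization of packing spanning trees and packing set covers. Chandrasekaran, Chekuri, and Zhu \cite{CCZ25} proved that when the elements arrive online, this problem admits a polynomial-time randomized algorithm with competitive ratio $O(\log^2 r)$, where $r$ is the value of a base. Their algorithm estimates the optimum at every timestep, and their proof develops the theory of quotients and strength decompositions for this purpose. We give a short, self-contained proof of their theorem in which nothing is estimated. Each element is offered to a few random colors and takes the first one whose value it increases. The analysis consists of a geometric series and an elementary sampling lemma. A small change to the algorithm removes the need to know $r$ in advance. We also show that the ratio $O(\log^2 r)$ is optimal, already for spanning trees.
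\end{abstract}

\section{Introduction}\label{sec:intro}
The theorem of Tutte and Nash-Williams determines how many disjoint spanning trees a graph contains, and Edmonds \cite{Edm65} extended it to bases of a matroid. C\u{a}linescu, Chekuri, and Vondr\'ak \cite{CCV09} studied the same question for polymatroids, which also capture NP-hard problems such as packing set covers. Chandrasekaran, Chekuri, and Zhu \cite{CCZ25} obtained a polylogarithmic competitive ratio for its online version. The purpose of this paper is to give a simpler proof of their result.

A \emph{polymatroid} is a function $f:2^{\calN}\to\Z_{\ge0}$ on a finite set $\calN$ that is monotone and submodular and satisfies $f(\emptyset)=0$. We write $r:=f(\calN)$ and assume $r\ge1$. Following \cite{CCZ25}, we call every set of value $r$ a \emph{base}, whether or not it is minimal. \DPB asks for a largest family of pairwise disjoint bases, and $\opt(f)$ denotes the size of such a family. Since $\calN$ is a base, $\opt(f)\ge1$.

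\paragraph{Online model.}
The polymatroid and an ordering $e_1,\dots,e_n$ of $\calN$ are fixed in advance, and the algorithm is told only $r$. At timestep $t$ it receives $e_t$, may query $f$ on subsets of $\calN_t:=\{e_1,\dots,e_t\}$, and must give $e_t$ a permanent color. A \emph{base color} is a color whose class is a base at the end. An algorithm is \emph{$\alpha$-competitive} if on every input its expected number of base colors is at least $\opt(f)/\alpha$. No additive loss is allowed; this is called the \emph{pure} competitive ratio in \cite{CCZ25}.

\paragraph{Applications.}
The rank function of the graphic matroid of a connected multigraph on $r+1$ vertices gives \DST. The coverage function of a set system on $r$ points gives \DSC. Further special cases are packing spanning sets of vectors and packing connected spanning subhypergraphs \cite{CCV09,CCZ25}.

\paragraph{Prior work in the offline setting.}
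The matroid case can be solved exactly in polynomial time \cite{Edm65}, whereas \DSC has a logarithmic approximation threshold \cite{FHKS02}. C\u{a}linescu, Chekuri, and Vondr\'ak \cite{CCV09} introduced an upper bound $k^*(f)$ on $\opt(f)$. They obtained an $O(\log r)$-approximation by coloring the elements at random with $\Theta(k^*(f)/\log r)$ colors. Recently, B\'erczi, Chandrasekaran, Chekuri, Liu, and Ravi \cite{BCCLR26} gave an $O(d)$-approximation for the case in which every singleton has value at most $d$.

\paragraph{Prior work in the online setting.}
Random coloring can be carried out online if the right number of colors is known, so the difficulty is that it is not. Pananjady, Bagaria, and Vaze \cite{PBV15} introduced online \DSC and gave an $O(\log r)$-competitive algorithm that is told the minimum degree. Without this information, Emek, Goldbraikh, and Kantor \cite{EGK19} achieved the ratio $O(\log^2 r)$ by a randomized algorithm. They also proved a lower bound of $\Omega(\log r/\log\log r)$. Bienkowski, Byrka, and Je\.z \cite{BBJ25} matched the upper bound deterministically, up to an additive constant. Chandrasekaran, Chekuri, and Zhu \cite{CCZ25} extended the randomized upper bound to all polymatroids, and we are not aware of another proof of this extension. They also gave a separate fast algorithm for graphs and hypergraphs, which we do not revisit.

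\subsection{Our Results}
We give a new proof of the main theorem of \cite{CCZ25}.

\begin{theorem}[\cite{CCZ25}]\label{thm:main}
\DPB has an $O(\log^2 r)$-competitive randomized online algorithm that spends $\mathrm{poly}(t,\log r)$ time at timestep $t$.
\end{theorem}

For every $r\ge1$, our algorithm has competitive ratio at most $4L(L+3)$, where $L:=\lceil\log_2(r+1)\rceil$. It makes at most $1+\log_2 t$ oracle calls at timestep $t$, whereas the algorithm of \cite{CCZ25} performs submodular function minimization at every timestep. Sections~\ref{sec:prelim} and~\ref{sec:algorithm} contain the entire proof, which invokes no outside result.

The proof adapts easily to the case of unknown $r$, which was left open in \cite{CCZ25}.

\begin{theorem}\label{thm:unknown}
Theorem~\ref{thm:main} holds even if the algorithm is not told $r$.
\end{theorem}

Finally, an independent argument in Appendix~\ref{sec:lower} shows that neither logarithm can be removed. This answers two more questions from \cite{CCZ25}: \DST has no constant-competitive algorithm, and \DPB has no algorithm with pure competitive ratio $o(\log^2 r)$.

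\begin{theorem}\label{thm:lower}
Every randomized online algorithm for \DST on multigraphs with $r+1$ vertices has competitive ratio $\Omega(\log^2 r)$.
\end{theorem}

\subsection{Technical Background and Overview of the Algorithm}
The algorithms of \cite{EGK19,CCZ25} compute a coarse estimate of the optimum for each element, and then guess one of $O(\log r)$ scales near that estimate. In \cite{CCZ25}, the estimate for $e_t$ is the least size of a quotient (the complement of a closed set) of $\calN_t$ that contains $e_t$. Their proof bounds how often each estimate can occur, and deduces that the well-estimated elements retain a constant fraction of $k^*(f)$. Since the estimate is NP-hard to compute, it is then approximated by a strength decomposition. A sampling lemma finishes the main case, and two further algorithms are mixed in for small $r$ and small $k^*(f)$.

We instead keep disjoint palettes of sizes $1,2,4,\dots$ and pass each element from small palettes to large ones. In each palette the element tries one random color, which keeps it only if it increases that color's value. A color can therefore keep at most $r$ elements. If we use only every $L$-th palette, then consecutive sizes differ by a factor greater than $r$, so \emph{all the palettes before one of size $m$ together keep fewer than $m$ elements}. Each lost element destroys at most one base of an optimal packing. Hence the palette of size about $\opt(f)/\log r$ receives most of these bases intact, and it colors them at random just as the offline algorithm would. A random shift ensures that this palette is in use with probability $1/L$.

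Several ingredients have precedents. The same palettes appear in \cite{BBJ25}, where each point of the universe advances to the next palette once it has gathered almost all colors of its current one. The random shift is an instance of the classify-and-randomly-select technique \cite{ABFR94}, and it takes the place of the random scale in \cite{EGK19,CCZ25}. Putting an element into the first class that does not span it is the greedy rule underlying sparse connectivity certificates \cite{NI92} and their matroid version \cite{Kar98}. The plan of showing that few elements are lost to small scales is shared with \cite{EGK19,CCZ25}. Our contribution is to apply the greedy rule to the random color classes themselves, which makes this loss bound immediate and the estimator unnecessary.

\section{Preliminaries}\label{sec:prelim}
Logarithms have base $2$, and $[a,b]$ is the set of integers from $a$ to $b$. We write $S+e$ for $S\cup\{e\}$ and $f_S(e):=f(S+e)-f(S)$. Submodularity and monotonicity give $f_S(e)\ge f_T(e)\ge0$ whenever $S\subseteq T$.

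We need the fact that a random sample of many disjoint bases is likely to be a base. Results of this kind are due to Karger \cite{Kar98} for matroids and to \cite{CCV09} for polymatroids. The proof below iterates a standard inequality for random subsets (see, e.g., \cite{FMV11}).

\begin{lemma}\label{lem:sampling}
Suppose that $U\subseteq\calN$ contains $b\ge1$ disjoint bases. Let $R$ contain each element of $U$ independently with probability $p$. Then $\Pr[f(R)<r]\le r(1-p)^b$.
\end{lemma}
\begin{proof}
Fix a set $A\subseteq\calN$ and a base $B=\{x_1,\dots,x_\ell\}\subseteq U$. By submodularity,
\[
f(A\cup(R\cap B))-f(A)\ \ge\sum_{i:\,x_i\in R} f_{A\cup\{x_1,\dots,x_{i-1}\}}(x_i).
\]
The expectation of the right-hand side telescopes to $p\,(f(A\cup B)-f(A))=p\,(r-f(A))$. Thus
\[
\E\big[r-f(A\cup(R\cap B))\big]\le(1-p)\,(r-f(A)).
\]
Reveal $R$ on the $b$ bases one at a time. The bases are disjoint, so these samples are independent, and the inequality applies at each step with $A$ equal to the part of $R$ already revealed. By monotonicity, $\E[r-f(R)]\le r(1-p)^b$. Since $r-f(R)$ is a nonnegative integer, Markov's inequality gives the lemma.
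\end{proof}

\section{An $O(\log^2 r)$-Competitive Algorithm}\label{sec:algorithm}
In this section we prove Theorem~\ref{thm:main}. We state the algorithm in Section~\ref{sec:description}, count the elements that a palette misses in Section~\ref{sec:structure}, and bound the competitive ratio in Section~\ref{sec:ratio}.

\subsection{Algorithm Description}\label{sec:description}
Recall that $L=\lceil\log(r+1)\rceil$, so $r\le2^L-1$. For $j\ge0$, the \emph{palette} $P_j:=[2^j,2^{j+1}-1]$ consists of $2^j$ colors. Each color $c$ has a set $S_c$ of accepted elements, which is initially empty.

\begin{algorithm}[H]
\caption{First fit over random colors}\label{alg:main}
\DontPrintSemicolon
Pick $s$ uniformly from $[0,L-1]$, and call $P_j$ \emph{active} if $j\equiv s\pmod L$\;
\For{$t=1,2,\dots,n$}{
  \ForEach{\textup{active palette $P_j$ with $2^j\le t$, in increasing order of $j$}}{
    Pick $c=X_{t,j}$ uniformly from $P_j$, independently of all other choices\;
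    \If{$f(S_c+e_t)>f(S_c)$}{
      $c$ \emph{accepts} $e_t$: add $e_t$ to $S_c$, give it color $c$, and leave the inner loop\;
    }
  }
  If no color accepted $e_t$, give it color $1$ without changing $S_1$\;
}
\end{algorithm}

\medskip
We say that $e_t$ \emph{reaches} $P_j$ if the inner loop examines $P_j$ at timestep $t$. The class of color $c$ contains $S_c$, so $c$ is a base color whenever $f(S_c)=r$.

\subsection{Structural Property}\label{sec:structure}
The following lemma holds for every outcome of the random choices.

\begin{lemma}\label{lem:reach}
An active palette of size $m$ is reached by all but at most $2(m-1)$ elements.
\end{lemma}
\begin{proof}
If $e_t$ does not reach the palette, then either $t<m$, or $e_t$ is accepted in a smaller active palette. There are at most $m-1$ elements of the first kind. Every acceptance by a color $c$ raises the integer $f(S_c)$, so each color accepts at most $r$ elements. The finitely many smaller active palettes have sizes $m/2^L,\ m/2^{2L},\dots$. Hence the number of elements of the second kind is strictly less than
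\[
r\sum_{a=1}^{\infty}\frac{m}{2^{aL}}=\frac{rm}{2^L-1}\le m.\qedhere
\]
\end{proof}

\subsection{Competitive Ratio Analysis}\label{sec:ratio}
Let $k:=\opt(f)$, and let $m=2^h\ge1$ be the largest power of two with $m\le1+k/(L+3)$. Then
\begin{equation}\label{eq:m}
(m-1)(L+3)\le k<2m(L+3).
\end{equation}

\begin{lemma}\label{lem:color}
Given that $P_h$ is active, each $c\in P_h$ is a base color with probability at least $1/2$.
\end{lemma}
\begin{proof}
Regard all the variables $X_{t,j}$ as drawn in advance. Fix the shift $s$ that makes $P_h$ active, and fix $X_{t,j}$ for all $t$ and all $j<h$. Palettes are examined in increasing order, so by induction on $t$ these choices determine every acceptance in the palettes smaller than $P_h$. They therefore determine the set $U$ of elements that reach $P_h$. By Lemma~\ref{lem:reach}, $U$ contains at least
\[
b:=k-2(m-1)\ge(m-1)(L+1)
\]
of the $k$ disjoint bases in an optimal packing.

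The variables $X_{t,h}$ are still independent and uniform, so $R:=\{e_t\in U:X_{t,h}=c\}$ contains each element of $U$ independently with probability $1/m$. The final set $S_c$ is a subset of $R$. Every other element of $R$ was rejected because it had marginal value zero with respect to a subset of $S_c$. Hence $f(S_c)=f(R)$ by submodularity, and Lemma~\ref{lem:sampling} gives
\[
\Pr[f(S_c)<r]\le r\,(1-1/m)^b.
\]
If $m=1$, then $b=k\ge1$ and this bound is $0$. If $m\ge2$, then $(1-1/m)^{m-1}\le1/2$, so the bound is at most $r\,2^{-(L+1)}<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The palette $P_h$ is active with probability $1/L$. By Lemma~\ref{lem:color} and \eqref{eq:m}, the expected number of base colors is at least
\[
\frac1L\cdot\frac m2>\frac{\opt(f)}{4L(L+3)}.
\]
For the running time, we store the nonempty sets $S_c$ together with their values. Timestep $t$ examines at most $1+\log t$ palettes. Each of them costs at most $\log t$ random bits, one oracle call on a subset of $\calN_t$, and one comparison of integers bounded by $r$.
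\end{proof}

\begin{remark}
Although Theorem~\ref{thm:main} concerns $\opt(f)$, the analysis in \cite{CCZ25} compares the algorithm with $k^*(f)\ge\opt(f)$. This is the largest integer $k$ such that $\sum_{e\in\calN}f_A(e)\ge k(r-f(A))$ for all $A\subseteq\calN$. Our bound holds with $k=k^*(f)$ as well. Each summand is at most $r-f(A)$, so Lemma~\ref{lem:reach} gives $\sum_{e\in U}f_A(e)\ge b(r-f(A))$ for all $A$. If $R$ samples $U$ at rate $p$, then the polynomial $D(p):=\E[r-f(R)]$ satisfies
\[
(1-p)D'(p)=-\E\Big[\sum_{e\in U}f_R(e)\Big]\le-b\,D(p).
\]
Thus $D(p)/(1-p)^b$ is nonincreasing on $[0,1)$, and $D(p)\le r(1-p)^b$ on $[0,1]$. This replaces Lemma~\ref{lem:sampling}, and the rest of the proof is unchanged.
\end{remark}

\section{An Algorithm without Knowledge of $r$}\label{sec:unknown}
Algorithm~\ref{alg:main} uses $r$ only to space the active palettes. When $r$ is unknown, we thin out the active palettes as $r_t:=f(\calN_t)$ grows.

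\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Let $\lambda_t$ be the smallest number in $\{1,2,4,\dots\}$ with $2^{\lambda_t}>r_t$. It can be computed with one extra oracle call, it is nondecreasing in $t$, and $\lambda_n<2L$. Replace the shift $s$ by independent fair bits $\sigma_0,\sigma_1,\dots$, each drawn when first needed. Call $P_j$ \emph{active at time $t$} if
\[
j\equiv\sum_{i=0}^{\log\lambda_t}\sigma_i2^i\pmod{2\lambda_t},
\]
and otherwise run Algorithm~\ref{alg:main} as before. Take $m=2^h$ as in Section~\ref{sec:ratio}. With probability $1/(2\lambda_n)>1/(4L)$, the palette $P_h$ is active at time $n$, and hence at all times. Fix bits for which this happens.

We check the conclusion of Lemma~\ref{lem:reach} for $P_h$. If $j<h$ and $P_j$ is active at time $t$, then $2\lambda_t$ divides $h-j$. Thus $j=h-2a$ for an integer $a\ge\lambda_t$, and $r_t<2^a$. After any acceptance by a color $c\in P_{h-2a}$ at time $t$, we therefore have $|S_c|\le f(S_c)\le r_t<2^a$. So the palettes smaller than $P_h$ accept fewer than $\sum_{a\ge1}2^{h-2a}\cdot2^a=m$ elements in total, and all but at most $2(m-1)$ elements reach $P_h$.

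The proof of Lemma~\ref{lem:color} now applies with the fixed bits in place of $s$. The competitive ratio is at most $16L(L+3)$.
\end{proof}

\section{Conclusion}
An online algorithm can pack polymatroid bases within a factor $O(\log^2 r)$ of the optimum without estimating the optimum and without knowing $r$. One logarithm pays for random sampling and the other for the random shift. Theorem~\ref{thm:lower} shows that both are necessary for the pure competitive ratio. It does not apply when an additive loss depending on $r$ is allowed, and we leave open the question of \cite{CCZ25} about the best ratio in that setting.

\appendix
\section{A Matching Lower Bound for Spanning Trees}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. The algorithm is made to color a star before it learns where the small cuts are or how large they are.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
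Let $q:=\lfloor(\log r)/4\rfloor$ and $K:=4^q$. We may assume $q\ge5$. Choose a vertex $z$ and $K$ disjoint blocks $V_1,\dots,V_K$, each consisting of $K$ vertices other than $z$. For each $k\in I:=\{2^q,2^{q+1},\dots,2^{2q-2}\}$, we define a random input $G_k$.

First, the $K^2$ \emph{star edges} joining $z$ to the vertices of the blocks arrive in a fixed order. Next, pick a uniformly random $k$-subset $D_i\subseteq V_i$ independently for each $i\in[1,K]$, and let $D_0$ consist of all remaining vertices. For each $i\in[0,K]$, there now arrive $K$ parallel copies of a tree with vertex set $D_i$. The graph $G_k$ has $k$ disjoint spanning trees, each using one copy of every tree and one star edge into each of $D_1,\dots,D_K$. Conversely, a base color must appear on a star edge into each of $D_1,\dots,D_K$.

The algorithm's coloring of the star is independent of the sets $D_i$, and its distribution does not depend on $k$. Fix this coloring, and let $n_c$ be the number of star edges of color $c$. Call $c$ \emph{$k$-heavy} if $n_c\ge qK^2/(8k)$, and let $H_k$ be the number of $k$-heavy colors.

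Suppose that $c$ is not $k$-heavy. Then at least $K/2$ blocks receive at most $a:=qK/(4k)\le K/2$ star edges of color $c$. If $V_i$ receives $x\le a$ such edges, then $D_i$ avoids all of them with probability
\[
\prod_{u=0}^{x-1}\Big(1-\frac{k}{K-u}\Big)\ge\Big(1-\frac{2k}{K}\Big)^{a}\ge4^{-2ka/K}=2^{-q}.
\]
Here we used $2k/K\le1/2$ and the inequality $1-y\ge4^{-y}$ for $0\le y\le1/2$. Hence $c$ is a base color with probability at most $(1-2^{-q})^{K/2}\le\exp(-2^{q-1})\le K^{-2}$. At most $K^2$ colors appear on the star, so the number $\Alg(G_k)$ of base colors has conditional expectation at most $H_k+1$.

A color $c$ is $k$-heavy exactly when $1/k\le8n_c/(qK^2)$. Summing geometric series gives
\[
\sum_{k\in I}\frac{H_k+1}{k}\le\sum_c\frac{16\,n_c}{qK^2}+2^{1-q}=\frac{16}{q}+2^{1-q}\le\frac{17}{q}.
\]
If the algorithm is $\alpha$-competitive, then averaging over the coloring of the star yields
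\[
\frac{q-1}{\alpha}=\frac{|I|}{\alpha}\le\sum_{k\in I}\frac{\E[\Alg(G_k)]}{k}\le\frac{17}{q}.
\]
Therefore $\alpha\ge q(q-1)/17=\Omega(\log^2 r)$.
\end{proof}

\end{document}
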